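\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Airyb}{\operatorname{Airy}_\beta}
\newcommand{\Lag}{\mathrm{Laguerre}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\se}{\mathsf e}
\newcommand{\sK}{\mathsf K}
\newcommand{\KA}{\mathsf K_{\mathtt{Ai}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title{The sharp range of the soft edge limit\\ of the Laguerre beta-ensemble at the lower edge}
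\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many of the smallest points of the size $n$ Laguerre beta-ensemble with parameter $a$ are described by the $\Airyb$ process. Let $N=\min(n,a)$. For every $\beta>0$, uniformly in $n$, $a$ and $k$, the total variation distance between the $k$ smallest unfolded points and the first $k$ points of $\Airyb$ is of exact order $\min(1,(k/N)^{2/3})$. With affine scaling the exact order is $\min(1,k^{5/3}N^{-2/3})$. Thus the soft edge limit of Li, Valk\'o and Xu holds in total variation precisely for $k=o(N)$ and $k=o(N^{2/5})$, respectively. We also identify the leading correction, and remove the condition $a_n\gg(\log\log n)^3$ from their operator level limit. The proofs compare neighboring Laguerre ensembles through a random Loewner flow.
\end{abstract}

\section{Introduction}

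For $\beta>0$, $a>-1$ and $n\ge1$, let $\Lag_{n,\beta,a}$ be the law of the points $0<\lambda_1<\dots<\lambda_n$ whose joint density is proportional to
\begin{equation}\label{eq:pdf}
\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_{i=1}^n\lambda_i^{\frac\beta2(a+1)-1}e^{-\frac\beta2\lambda_i}.
\end{equation}
When $\beta\in\{1,2,4\}$ and $a$ is an integer, these are the squared singular values of an $n\times(n+a)$ Gaussian matrix. We keep $\beta$ fixed and allow any relation between $n$ and $a$.

By the Marchenko--Pastur law the points fill out the interval with endpoints $(\sqrt{n+a}\pm\sqrt n)^2$. Their behavior near an endpoint is governed by the operator $-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'$ on $[0,\infty)$ with Dirichlet boundary condition, where $B$ is a standard Brownian motion. The eigenvalues $\Lambda_1<\Lambda_2<\cdots$ of this stochastic Airy operator form the $\Airyb$ process. We write $\bL_k=(\Lambda_1,\dots,\Lambda_k)$.

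\begin{thmx}[Upper edge, \cite{RRV}]\label{thm:A}
Fix $k$, and let $a=a_n>-1$ be arbitrary. As $n\to\infty$,
\[
\frac{(n(n+a))^{1/6}}{(\sqrt{n+a}+\sqrt n)^{4/3}}\Big((\sqrt{n+a}+\sqrt n)^2-\lambda_{n+1-i}\Big)_{i\le k}\Rightarrow\bL_k .
\]
\end{thmx}

At the lower edge a fixed $a$ leads to a different, hard edge limit \cite{RR}. The method of \cite{RRV} gives $\Airyb$ if $\liminf a_n/n>0$, and Li, Valk\'o and Xu \cite{LVX} recently settled the intermediate regime.

\begin{thmx}[Lower edge, \cite{LVX}]\label{thm:B}
Fix $k$, and let $a=2a_n$ with $a_n\to\infty$ and $a_n/n\to0$. Then
\[
a_n^{-4/3}n\Big(\lambda_i-(\sqrt{n+2a_n}-\sqrt n)^2\Big)_{i\le k}\Rightarrow\bL_k .
\]
\end{thmx}

This is a weak limit for a fixed number of points. However, the region where the Marchenko--Pastur density has a square root profile contains a number of points of order $\min(n,a)$. We show that the limit holds in total variation all the way up to this scale, and we find the exact order of the error.

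To state the result, put
\begin{equation}\label{eq:par}
\hat n=n+\tfrac12-\tfrac1\beta,\qquad \hat m=\hat n+a,\qquad b_\pm=(\sqrt{\hat m}\pm\sqrt{\hat n})^2,\qquad Q(x)=(x-b_-)(x-b_+).
\end{equation}
With $b=b_-$, let $\zeta:(0,\infty)\to\R$ be the increasing function given by
\begin{equation}\label{eq:zeta}
\frac23|\zeta(x)|^{3/2}=\Big|\int_b^x\frac{\sqrt{|Q(t)|}}{2t}\,dt\Big|.
\end{equation}
This map unfolds the Marchenko--Pastur density $\sqrt{-Q(x)}/(2\pi x)$ into the density $\sqrt z/\pi$. Its slope at the edge is the usual scaling factor $\gamma=(\hat n\hat m)^{1/6}b_-^{-2/3}$. The unfolded points and the affinely scaled points are
\[
\bx_k=(\zeta(\lambda_i))_{i\le k},\qquad \bar\bx_k=(\gamma(\lambda_i-b_-))_{i\le k}.
\]

\begin{theorem}[Lower edge in total variation]\label{thm:main}
There are positive constants $c,C,N_0$, depending only on $\beta$, such that for all $n,a$ with $N=\min(n,a)\ge N_0$ and all $1\le k\le n$,
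\begin{align}
c\min\big(1,(k/N)^{2/3}\big)&\le\dtv(\bx_k,\bL_k)\le C\,(k/N)^{2/3},\label{eq:main1}\\
c\min\big(1,k^{5/3}N^{-2/3}\big)&\le\dtv(\bar\bx_k,\bL_k)\le C\,k^{5/3}N^{-2/3}.\label{eq:main2}
\end{align}
In particular, as $N\to\infty$, the first distance tends to $0$ if and only if $k=o(N)$, and the second one if and only if $k=o(N^{2/5})$.
\end{theorem}

In the setting of Theorem \ref{thm:B} we have $\gamma\sim a_n^{-4/3}n$, and the two centerings differ by $o(1/\gamma)$. Hence Theorem \ref{thm:B} follows from \eqref{eq:main2} with $k$ fixed. We derive Theorem \ref{thm:main} from an expansion of the joint law. Let $\partial=\sum_{i\le k}\partial/\partial z_i$ be the generator of translations, and set
\begin{equation}\label{eq:sigma}
\sigma_\pm^2=\frac{3\hat n\pm2\sqrt{\hat n\hat m}+3\hat m}{10\beta\,(\hat n\hat m)^{2/3}\,b_\pm^{1/3}} .
\end{equation}
The quantity $\sigma^2=\sigma_-^2$ is of order $N^{-2/3}$.

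\begin{theorem}[Leading correction]\label{thm:corr}
In the setting of Theorem \ref{thm:main}, every $F\in C_c^\infty(\R^k)$ with $|F|\le1$ satisfies
\begin{equation}\label{eq:corr}
\Big|\E F(\bx_k)-\E F(\bL_k)+\frac{\sigma^2}2\,\E\,\partial^2F(\bL_k)\Big|\le C\,\frac kN .
\end{equation}
\end{theorem}

Our proofs also give \eqref{eq:main1} and \eqref{eq:corr} at the upper edge for all $a\ge0$, with $N=n$ and $\sigma=\sigma_+$.

Rates of convergence at a soft edge have mostly been studied for special $\beta$. El Karoui \cite{EK} and Ma \cite{Ma} obtained the rate $n^{-2/3}$ for the largest eigenvalue of complex and real Wishart matrices with proportional dimensions. For $\beta=2$, Bornemann proved expansions for the largest eigenvalue \cite{Bo2} and for the hard-to-soft edge transition \cite{Bo1}, and Cai and Taljan \cite{CT} gave Wasserstein bounds for counting functions. As a check on \eqref{eq:sigma}, for $\beta=2$ and $a\to\infty$ our coefficient $\sigma^2/2$ tends to $\frac3{40}n^{-2/3}$, which matches the second derivative term in the GUE expansion of \cite{Bo2}. For even $\beta$, Forrester and Trinh \cite{FT} found centerings that give the one-point density an $n^{-2/3}$ correction; for the shift $\frac12-\frac1\beta$ in \eqref{eq:par} see also \cite{Bo2,FRS}. For general $\beta$, Kwak \cite{Kw} obtained sharp Hilbert--Schmidt rates at the Gaussian soft edge and at the Laguerre hard edge with $a$ fixed. Theorem \ref{thm:main} differs from these results in that it controls the joint law of a growing number of points in total variation, for all $\beta$, uniformly through the regime $1\ll a\ll n$.

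\subsection{Outline of the proof}

The proof in \cite{LVX} uses the bidiagonal matrix model and splits into two cases according to the growth of $a_n$. We work with the density \eqref{eq:pdf} instead, and one argument covers all cases.

Multiplying \eqref{eq:pdf} by $\prod_i(\lambda_i+s)^{-\beta/2}$ interpolates between the parameter $a$ (at $s=\infty$) and the parameter $a-1$ (at $s=0$). If $s$ follows a suitable diffusion, then these laws are carried into each other exactly by a random Loewner flow. In unfolded coordinates the resulting map is close to a small, centered, independent translation. Its effect on the law of the first $k$ points is therefore of second order.

We then sum these effects along a path of ensembles. Increasing $a$ to infinity takes the lower edge to an edge of the Gaussian beta-ensemble. By symmetry this is also the limit of the upper edge, so we can come back to the upper edge with $a=0$. There the same step also changes $n$, because the parameters $(n+1,-1)$ and $(n,1)$ describe the same nonzero points. This lets us send $n\to\infty$ and apply Theorem \ref{thm:A}.

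Several ideas come from other contexts. Equation \eqref{eq:bpz} below is the null vector equation for Coulomb gas integrands. See Kaneko \cite{Ka} for the corresponding Selberg integrals, and Dub\'edat \cite{Du} for its connection with SLE; our flow is a variant of $\mathrm{SLE}_{8/\beta}$. The function $Q_s$ in \eqref{eq:Qs} is modeled on the stress tensor martingales of \cite{BB,FW}. Deterministic maps between beta-ensembles of equal size were used to prove universality in \cite{BFG,Sh}, and the change of variables in Section \ref{sec:deform} goes back to Johansson \cite{Jo}.

\subsection{Operator level soft edge limit}

Let $\mathbf L_n$ be the upper bidiagonal matrix with independent entries $\beta^{-1/2}\chi_{\beta(n+2a_n+1-i)}$ at $(i,i)$ and $-\beta^{-1/2}\chi_{\beta(n-i)}$ at $(i,i+1)$. By \cite{DE} the spectrum of $\mathbf L_n\mathbf L_n^\top$ has law $\Lag_{n,\beta,2a_n}$. Following \cite{LVX}, put $\mathbf M_n=\mathbf L_n\mathbf L_n^\top-(\sqrt{n+2a_n}-\sqrt n)^2\mathbf I$, $m_n=a_n^{-2/3}n$, and
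\[
\sK_n(x,y)=a_n^{2/3}[\mathbf M_n^{-1}]_{\lceil xm_n\rceil,\lceil ym_n\rceil}\,\mathbf 1(0<x,y\le a_n^{2/3}).
\]
Let $\KA$ be the kernel of the inverse of the stochastic Airy operator. The following statement was proved in \cite{LVX} under the additional condition $a_n\gg(\log\log n)^3$.

\begin{theorem}\label{thm:op}
If $a_n\to\infty$ and $a_n/n\to0$, then the kernels can be coupled so that $\|\sK_n-\KA\|_2\to0$ in probability, where $\|\cdot\|_2$ is the norm of $L^2(\R_+^2)$.
\end{theorem}

The extra condition enters \cite{LVX} through a uniform bound on a discrete Riccati process, which the authors suggest may fail for slowly growing $a_n$. We do not need that bound.

\subsection*{Outline of the rest of the paper}

Section \ref{sec:prelim} fixes the scales and recalls a bound for $\Airyb$. Theorems \ref{thm:corr}, \ref{thm:main} and \ref{thm:op} are proved in Sections \ref{sec:corr}, \ref{sec:main} and \ref{sec:op}, in this order. Three explicit computations are collected in Section \ref{sec:app} (the Appendix).

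\section{Preliminaries}\label{sec:prelim}

Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\beta$ and on indicated subscripts. We always assume $N\ge N_0$, and increase $N_0$ finitely many times. The symbol $o(\cdot)$ refers to $N\to\infty$ and is uniform in the other parameters. Maps of the line act on vectors coordinatewise, and $\theta=\beta/2$.

Fix a smooth function $0\le\chi\le1$ which equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and has $|\chi'|\le2$. For $\bz\in\R^k$ let $\chi_L(\bz)=\prod_i\chi(z_i/L)$.

\subsection{Edges and their scales}\label{sec:edges}

An \emph{edge} is a triple $\se=(n,a,\pm)$ with $a\ge0$. We write $b=b_\pm$, $b'=b_\mp$, $\sigma=\sigma_\pm$. Let $Y=a$ for a lower edge and $Y=n+a$ for an upper edge, and put
\[
N=\min(n,Y),\qquad \eta=N^{1/6}/Y\le Y^{-5/6},\qquad d=b_+-b_-,\qquad \ell=\min(b,d).
\]
For a lower edge with $a\le n$ we have $b\asymp\ell\asymp a^2/n$ and $d\asymp b_+\asymp n$. For every other edge $N=n$, $b\asymp b_+\asymp Y$ and $\ell\asymp d\asymp\sqrt{nY}$.

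At an upper edge we let $\zeta$ be the decreasing solution of \eqref{eq:zeta}. If $a=0$ we modify it on $(0,b/2)$ so that, as in all other cases, it is a homeomorphism of $(0,\infty)$ onto $\R$. Let $x_1<\dots<x_n$ be the points $\zeta(\lambda_i)$ in increasing order, and $\bx_k=\bx_k(\se)=(x_1,\dots,x_k)$. With $\gamma=\zeta'(b)=\mp(d/(4b^2))^{1/3}$, both cases above give
\begin{equation}\label{eq:scales}
bb_+\asymp Y^2,\quad \ell d\asymp NY,\quad \frac\ell b\asymp\sqrt{\frac NY},\quad b^2d^2\asymp NY^3,\quad |\gamma|\ell\asymp N^{2/3},\quad \frac{|\gamma|}d\asymp\frac\eta{\sqrt N}.
\end{equation}

Near $b$ we have $\zeta\zeta'^2=-Q(x)/(4x^2)$ and
\begin{equation}\label{eq:zeta2}
\zeta(b+v)=\gamma v\Big(\frac32\int_0^1\frac{\sqrt{t(1-tv/(b'-b))}}{1+tv/b}\,dt\Big)^{2/3}.
\end{equation}
So for an absolute constant $r_1\le1/2$, the function $\zeta$ is analytic in the disc $|x-b|\le r_1\ell$ and satisfies $|\zeta'/\gamma-1|\le1/100$ there. By \eqref{eq:scales} we can fix $r_0\in(0,1]$ so that the following holds with
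\[
\rho=r_0N^{2/3}.
\]
The inverse $\xi=\zeta^{-1}$ is analytic for $|z|\le50\rho$, with values in $\mathbb D=\{|x-b|\le r_1\ell/4\}$. For such $z$ the function $\Theta(z)=\gamma(\xi(z)-b)$ satisfies
\begin{equation}\label{eq:Theta}
|\Theta'-1|\le\tfrac1{50},\qquad \Theta(z)=z+\kappa z^2+O(|z|^3/\rho^2),\qquad \kappa=\frac1{5\gamma}\Big(\frac2b+\frac1{b'-b}\Big).
\end{equation}
At a lower edge $\kappa>0$ and $\kappa\asymp N^{-2/3}$.

The \emph{predecessor} of $(n,a,\pm)$ is $(n,a-1,\pm)$ if $a\ge1$. The predecessor of $(n,0,+)$ is $(n-1,1,+)$. Objects attached to the predecessor carry a tilde. Since $Q$ and $\sigma$ are symmetric in $\hat n$ and $\hat m$, in both cases $\tilde Q$ and $\tilde\sigma$ are obtained by replacing $\hat m$ with $\hat m-1$. We have $\tilde b-b=O(b/Y)=o(\ell)$ and $\tilde d/d=1+o(1)$, so \eqref{eq:zeta2} gives
\begin{equation}\label{eq:tildezeta}
\tilde\zeta\text{ is analytic and }\tilde\zeta-\zeta=o(\rho)\text{ in the disc }|x-b|\le r_1\ell/2 .
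\end{equation}

To an edge $\se=(n,a,\pm)$ we attach three \emph{chains} of edges, in which every term is the predecessor of the next:
\begin{equation}\label{eq:chains}
(n,a+j,\pm)_{j\ge0};\qquad (n,j,+)_{j\ge0};\qquad (n,0,+),(n,1,+),(n+1,0,+),(n+1,1,+),\dots
\end{equation}

\begin{lemma}\label{lem:chains}
The parameters of the edges in each chain satisfy $N_j\ge N$ and $\sum_j\eta_j^2\le CN^{-2/3}$. Fix $k\le n$. Along the first two chains $\bx_k$ has the same limit in law, and $\sigma^2$ has the same limit. Along the third chain $\bx_k\Rightarrow\bL_k$ and $\sigma^2\to0$.
\end{lemma}

\begin{proof}
The bound on the sum follows from $\eta_j^2\le Y_j^{-5/3}$ and $Y_j\ge N+j/2$. Let $a\to\infty$ with $n$ fixed. Then the points $(\lambda_i-a)/\sqrt a$ converge in law to the Gaussian beta-ensemble with weight $e^{-\beta t^2/4}$, which is symmetric under $t\mapsto-t$. Also $a^{-1}Q(a+\sqrt a\,t)\to t^2-4\hat n$. Hence the functions $\zeta(a+\sqrt a\,t)$ at the two edges converge locally uniformly, and their limits are exchanged by $t\mapsto-t$. Both $\sigma^2_+$ and $\sigma^2_-$ tend to $\frac3{10\beta}\hat n^{-2/3}$. For the third chain use Theorem \ref{thm:A} and \eqref{eq:Theta}, noting that $|\gamma|\asymp n^{-1/3}$ and that the shift in \eqref{eq:par} changes $b_+$ by $O(1)$.
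\end{proof}

\subsection{Bounds for the stochastic Airy operator}

The next bound is known, see \cite{RRV,CG}. We recall the short argument.

\begin{lemma}\label{lem:airy}
For $0<\eps<1$ there is a random variable $\mathcal C_\eps$, with all moments finite, such that $|\Lambda_i-(3\pi i/2)^{2/3}|\le\eps(3\pi i/2)^{2/3}+\mathcal C_\eps$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Let $\bar B(x)=\int_x^{x+1}B$. The quadratic form of the operator is
\[
\int(f'^2+xf^2)+\frac2{\sqrt\beta}\int\big(\bar B'f^2-2(B-\bar B)ff'\big),
\]
see \cite{RRV}. The variable $\Gamma=\sup_{x\ge0,\,0\le t\le1}|B(x+t)-B(x)|(1+x)^{-1/4}$ has all moments, and $|\bar B'|,|B-\bar B|\le\Gamma(1+x)^{1/4}$. By Young's inequality the second term is at most $\eps\int(f'^2+xf^2)+C_\eps(1+\Gamma^4)\int f^2$ in absolute value. The first term has eigenvalues $(3\pi i/2)^{2/3}+O(1)$, so the min-max principle gives the claim.
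\end{proof}

\section{Proof of Theorem \ref{thm:corr}}\label{sec:corr}

We prove \eqref{eq:corr} for an arbitrary edge.

\subsection{Outline of the proof}

For a power series $u=\sum_ju_jz^j$ put
\[
|u|_\rho=\sum_j|u_j|(8\rho)^j,\qquad \|u\|=|u+2zu'|_\rho=|u|_\rho+16\rho\,|u'|_\rho .
\]
The norm $|\cdot|_\rho$ is submultiplicative. The main step compares an edge with its predecessor.

\begin{proposition}\label{prop:step}
Let $\se$ be an edge that has a predecessor. There is a random increasing homeomorphism $\Psi=\id+u$ of $\R$, independent of $\tilde\bx_{n-1}$, such that $u$ is analytic for $|z|\le8\rho$, $\|u\|\le1/50$, and for every $q\ge1$:
\begin{enumerate}[(a)]
\item $\dtv\big(\bx_{n-1},\Psi^{-1}(\tilde\bx_{n-1})\big)\le C_q\eta^q$;
\item $\E\|u\|^q\le C_q\eta^q$ and $\|\E u\|\le C\eta^2/\rho$;
\item $\E u(0)^2=\tilde\sigma^2-\sigma^2+O(\eta^2N^{-1/2})$.
\end{enumerate}
\end{proposition}

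We also need rough information on the location of the points. Let
\[
\cN(L)=\#\{i:|x_i|\le L\},\qquad W=\sum_{i=1}^n\frac{\ell}{\ell+|\lambda_i-b|}.
\]

\begin{lemma}\label{lem:apriori}
For every edge, $\|W\|_{L^{16}}\le CN$, and $\|\cN(L)\|_{L^8}\le CL^{3/2}$ for $1\le L\le\rho$. For $k<n$, $0<L\le\rho$ and $q\ge1$,
\begin{equation}\label{eq:tail}
\pr\big(\max_{i\le k}|x_i|\ge L\big)\le C_q(k^{2/3}/L)^q .
\end{equation}
\end{lemma}

The last ingredient bounds the effect of a deterministic deformation. Call $u$ \emph{admissible} if $\id+u$ is an increasing homeomorphism of $\R$, $|u(0)|\le1/50$, and $u$ is smooth on $[-\rho,\rho]$ with $|u'|\le1/50$ there. Put
\[
\|u\|_{(k)}=\sup_{|z|\le\rho}\frac{|u(z)|+(k^{2/3}+|z|)|u'(z)|}{(1+k^{-2/3}|z|)^2},
\]
where $z$ is real.

\begin{lemma}\label{lem:deform}
Let $k^{2/3}\le\rho/32$. Let $F$ be smooth and supported in $[-\rho/16,\rho/16]^k$, with $|F|\le1$. For admissible $u$ put $\phi_u(t)=\E F((\id+tu)^{-1}\bx_k)$. Then
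\[
|\phi_u^{(m)}(t)|\le C\big(k^{1/3}\|u\|_{(k)}\big)^m,\qquad 1\le m\le4,\quad 0\le t\le1 .
\]
If $F$ vanishes on $[-L,L]^k$, the right side can be multiplied by $(k^{2/3}/L)^2$.
\end{lemma}

Taking $u$ constant gives, for the same $F$,
\begin{equation}\label{eq:transl}
|\E\,\partial^mF(\bx_k)|\le Ck^{m/3},\qquad 1\le m\le4 .
\end{equation}
Passing to the limit along the third chain, we see that \eqref{eq:transl} holds with $\bL_k$ in place of $\bx_k$ for every $k$ and every $F\in C_c^\infty(\R^k)$ with $|F|\le1$. The extra factor $(k^{2/3}/L)^2$ and the bound \eqref{eq:tail} pass to $\bL_k$ as well.

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Here $N$ and $\rho$ refer to the given edge $\se$. If $k^{2/3}>\rho/32$, the left side of \eqref{eq:corr} is at most $2+C(k/N)^{2/3}\le Ck/N$. So assume $k^{2/3}\le\rho/32$, which implies $k<n$. Suppose first that $F$ is supported in $[-\rho/16,\rho/16]^k$.

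Let $\se_{j-1},\se_j$ be consecutive edges in one of the chains, and abbreviate $\bx^j=\bx_k(\se_j)$. Take $u$ from Proposition \ref{prop:step} for $\se_j$, and $\phi_u$ from Lemma \ref{lem:deform} for $\se_{j-1}$. We have
\[
\|u\|_{(k)}\le C\|u\|,\qquad \|u-u(0)\|_{(k)}\le C\|u\|(k/N)^{2/3}.
\]
Independence and Taylor's formula give
\[
\E F(\bx^j)-\E F(\bx^{j-1})=\E\phi_u'(0)+\tfrac12\E\phi_u''(0)+O(k\eta_j^3).
\]
The functional $\phi_u'(0)$ is linear in $u$, and $\phi_u''(0)$ is a quadratic form in $u$. By scaling, their bounds in Lemma \ref{lem:deform} hold for all smooth $u$. Hence $\E\phi_u'(0)=\phi_{\E u}'(0)=O(k^{1/3}\eta_j^2N^{-2/3})$. By polarization,
\[
\phi_u''(0)=u(0)^2\,\E\,\partial^2F(\bx^{j-1})+O\big(k^{2/3}\|u\|^2(k/N)^{2/3}\big).
\]
Together with Proposition \ref{prop:step}(c) and \eqref{eq:transl} this yields
\begin{equation}\label{eq:onestep}
\E F(\bx^j)-\E F(\bx^{j-1})=\tfrac12(\sigma_{j-1}^2-\sigma_j^2)\,\E\,\partial^2F(\bx^{j-1})+O(\eta_j^2kN^{-1/3}),
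\end{equation}
where $\sigma_{j-1}^2-\sigma_j^2=O(\eta_j^2)$. The right side is $O(\eta_j^2k^{2/3})$. Summing with the help of Lemma \ref{lem:chains}, we get
\begin{equation}\label{eq:first}
|\E F(\bx^j)-\E F(\bL_k)|\le C(k/N)^{2/3}
\end{equation}
for every edge of every chain.

Now let $F$ be supported in $[-\rho/32,\rho/32]^k$, and let $\delta=k^{-1/3}(k/N)^{1/6}$. Replacing $\partial^2F$ by $\delta^{-2}(F(\cdot+\delta)-2F+F(\cdot-\delta))$ changes its expectation by $O(\delta^2k^{4/3})$, by \eqref{eq:transl} with $m=4$ for the translates of $F$. So \eqref{eq:first} gives
\[
|\E\,\partial^2F(\bx^j)-\E\,\partial^2F(\bL_k)|\le C\delta^2k^{4/3}+C\delta^{-2}(k/N)^{2/3}\le CkN^{-1/3}.
\]
We may therefore replace $\bx^{j-1}$ by $\bL_k$ on the right of \eqref{eq:onestep}. Add these identities over the first and third chains, and subtract them over the second. By Lemma \ref{lem:chains} the sums telescope to
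\[
\E F(\bL_k)-\E F(\bx_k)=\tfrac12\sigma^2\,\E\,\partial^2F(\bL_k)+O(k/N).
\]
For a general $F$ apply this to $F\chi_{\rho/64}$. The remainder vanishes on $[-\rho/64,\rho/64]^k$. By \eqref{eq:tail} and the remarks after \eqref{eq:transl}, it contributes $O((k/N)^{4/3})$ to each term of \eqref{eq:corr}.
\end{proof}

\subsection{The Loewner flow}\label{sec:flow}

Fix an edge that has a predecessor. For $s>0$ let $h(s)=\E\prod_i(\lambda_i+s)^{-\theta}$. Let $\mu_s$ be the density of $\Lag_{n,\beta,a}$ multiplied by $h(s)^{-1}\prod_i(\lambda_i+s)^{-\theta}$.

By dominated convergence, $\mu_s\to\Lag_{n,\beta,a}$ in total variation as $s\to\infty$. If $a\ge1$, then likewise $\mu_s\to\Lag_{n,\beta,a-1}$ as $s\to0$. If $a=0$, integrating out $\lambda_1$ produces the factor
\[
\int_0^{\lambda_2}t^{\theta-1}(t+s)^{-\theta}e^{-\theta t}\prod_{i\ge2}(\lambda_i-t)^\beta\,dt .
\]
As $s\to0$ this is asymptotic to $\log(1/s)\prod_{i\ge2}\lambda_i^\beta$, and it is bounded by a constant multiple of that expression. So the law of the $n-1$ largest points under $\mu_s$ tends to $\Lag_{n-1,\beta,1}$ in total variation. In all cases, the law of the $n-1$ points on the side of the chosen edge interpolates between $\se$ and its predecessor.

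Introduce $D=s\,\partial_s$ and
\[
y(s)=a+s-\tfrac2\theta D\log h(s),\qquad \cL=\tfrac1\theta D^2-yD .
\]
Let $\nu=\hat n+\hat m-1=2n+a-1/\theta$, and
\[
R(s)=s^2+2\nu s+a^2=(s+b)(s+b')-2s .
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:ode}
We have
\begin{equation}\label{eq:bpz}
\cL\mu_s=\sum_{i=1}^n\frac{\partial}{\partial\lambda_i}\Big(\frac{s\lambda_i}{s+\lambda_i}\,\mu_s\Big).
\end{equation}
The function $y$ is positive, $y(0+)=a$, $y(s)/s\to1$ as $s\to\infty$, and
\begin{equation}\label{eq:ric}
y^2-\tfrac2\theta Dy=R,\qquad 0\le Dy\le y,\qquad \Big|Dy-\frac{s^2+\nu s}y\Big|\le C\frac{Dy}{1+y}.
\end{equation}
\end{lemma}

From \eqref{eq:ric} and \eqref{eq:scales} we obtain
\begin{equation}\label{eq:ylow}
cY\sqrt{s/b}\le\sqrt{R(s)}\le y(s)\le\sqrt{R(s)}+2/\theta .
\end{equation}

Let $0<s_1<s_0$, let $B$ be a Brownian motion, and define $S_t$ and $g_t$ by
\[
d\log S_t=\sqrt{2/\theta}\,dB_t-y(S_t)\,dt,\quad S_0=s_0,\qquad\quad \partial_tg_t(x)=-\frac{S_t\,g_t(x)}{S_t+g_t(x)},\quad g_0(x)=x .
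\]
Let $T$ be the hitting time of $s_1$ by $S$. Before $T$ the drift is at most $-y(s_1)<0$, so there is no explosion and $T<\infty$ a.s. In the variable $\log x$ the vector field of the flow is bounded and Lipschitz. Hence $g_t$ is an increasing diffeomorphism of $(0,\infty)$.

\begin{proposition}\label{prop:exact}
If $\lambda$ has density $\mu_{s_1}$ and is independent of $B$, then $g_T^{-1}(\lambda)$ has density $\mu_{s_0}$.
\end{proposition}

\begin{proof}
For a fixed ordered vector $\mathbf v$ let $X_t(\mathbf v)=\mu_{S_t}(g_t(\mathbf v))\prod_ig_t'(v_i)$. By It\^o's formula and \eqref{eq:bpz}, this is a positive local martingale up to time $T$. Thus $\E X_T(\mathbf v)\le\mu_{s_0}(\mathbf v)$. The left side is the density of $g_T^{-1}(\lambda)$. Both sides integrate to $1$, so they agree almost everywhere.
\end{proof}

\begin{lemma}\label{lem:occ}
For a function $\omega\ge0$ and $q\ge1$, uniformly in $s_0$ and $s_1$,
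\[
\Big\|\int_0^T\omega(S_t)\,dt\Big\|_{L^q}\le C_q\int_0^\infty\frac{\omega}{y}\,\frac{ds}s .
\]
As $s_0\to\infty$ and $s_1\to0$, the mean of $\int_0^T\omega(S_t)\,dt$ tends to $\int_0^\infty\omega G\,\frac{ds}s$, where the function $G$ satisfies $|yG-1|\le\min(1,C/y)$.
\end{lemma}

\begin{proof}
Use the variable $z=\log s$, with $z_i=\log s_i$. In terms of the scale function and the speed measure, the expected occupation density at $z>z_1$ is
\[
\theta\int_{z_1}^{\min(z,z_0)}\exp\Big(-\theta\int_v^zy\Big)dv .
\]
This increases to $G(z)$, the same integral taken over $(-\infty,z)$. By \eqref{eq:ric} we have $Dy\le\theta y^2/2$. So the integrand, including the factor $\theta$, is at most the $v$-derivative of $\frac2{y(v)}\exp(-\theta\int_v^zy)$. Therefore $G\le2/y$. This bound holds for every starting point, and Kac's moment formula gives the first claim.

The function $H=yG$ takes values in $[0,2]$ and satisfies $DH=\theta y(1-H)+H\,Dy/y$. The last term lies in $[0,2]$, and $y\ge y(z)/3$ on $[z-1,z]$. Solving the equation on this interval gives $|H-1|\le e^{-\theta y/3}+6/(\theta y)$ at $z$.
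\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}

We take $s_0$ large and $s_1$ small, depending on $\se$. No constant below depends on this choice.

\subsubsection*{An approximate martingale}

Write $p=s/(s+x)$, $\bar p=1-p$, $c_0=2/\theta-3$, and define
\begin{equation}\label{eq:Qs}
Q_s(x)=R(-x)+(1-2y(s))\,\bar p+c_0\,p\bar p .
\end{equation}
By Lemma \ref{lem:ode}, $Q_s\to Q$ as $s\to\infty$ and $Q_s\to\tilde Q$ as $s\to0$, uniformly for $|x-b|\le\ell/2$. We verify in the Appendix that
\begin{equation}\label{eq:drift}
(\cL-p\,x\partial_x+2p\bar p)\,Q_s=2(1-1/\theta)^2\,p\bar p+c_0(4-6/\theta)(p\bar p)^2 .
\end{equation}
Note that the right side does not involve $n$ or $a$.

Next we estimate $DQ_s$ for $|x-b|\le\ell/2$. There $|p|\le2s/(b+s)$ and $|\bar p|\le3$, so $DQ_s=2\bar p\,(yp-Dy)+O(|p|)$. We substitute $y=R/y+O(1)$ and the last bound of \eqref{eq:ric}, and use the identities $pR(s)-s^2-\nu s=s(\nu-x)+pR(-x)$ and $s\bar p=xp$. The result is
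\[
DQ_s(x)=\frac{2p}y\big(x(\nu-x)+\bar pR(-x)\big)+O\Big(|p|+\frac{Dy}{1+y}\Big).
\]
Here $R(-x)=Q(x)+2x$ and $\nu=\frac12(b+b')-1$. Since $b+d\asymp bd/\ell$, it follows that
\begin{equation}\label{eq:DQ}
DQ_s(x)=\omega_1(s)\Big(1+O\Big(\frac1d+\frac{|x-b|}\ell\Big)\Big)+O(\omega_2(s)),
\end{equation}
where
\[
\omega_1=\frac{b(b'-b)s}{(b+s)y},\qquad \omega_2=\frac s{b+s}+\frac{Dy}{1+y}.
\]
By \eqref{eq:ylow} and \eqref{eq:scales},
\begin{equation}\label{eq:ints}
\int_0^\infty\frac s{(b+s)y}\frac{ds}s\le\frac CY,\qquad \int_0^\infty\frac{\omega_1^2}y\frac{ds}s\le\frac{Cb^2d^2}{Y^3}\le CN,\qquad \int_0^\infty\frac{\omega_2^2}y\frac{ds}s\le C .
\end{equation}
In the last bound we also used $0\le Dy\le y$, which gives $\int\frac{(Dy)^2}{y(1+y)^2}\frac{ds}s\le\int\frac{dy}{(1+y)^2}\le1$.

Let $A_t=\int_0^tS_v/(b+S_v)\,dv$. Let $T'$ be the minimum of $T$ and the first time when $A_t=Y^{-3/4}$. Lemma \ref{lem:occ} and $\eta\ge1/Y$ give, for every $q$,
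\[
\|A_T\|_{L^q}\le C_q/Y,\qquad \pr(T'<T)\le C_q\eta^q .
\]
Put $J_t=xg_t'(x)/g_t(x)$. Then $\partial_t\log g_t=-p$ and $\partial_t\log J_t=p\bar p$, with $p$ evaluated at $(S_t,g_t(x))$. Since $bY^{-3/4}=o(\ell)$, a continuity argument shows that the flow extends analytically to $x\in\mathbb D$ for $t\le T'$, with
\begin{equation}\label{eq:flow}
|g_t(x)-x|\le CbA_t=o(\ell),\qquad |J_t-1|\le CA_t .
\end{equation}
Consider the analytic function $\Delta(x)=Q_{S_{T'}}(g_{T'}(x))J_{T'}^2-Q_{s_0}(x)$ on $\mathbb D$. It\^o's formula and \eqref{eq:drift} give
\[
\Delta(x)=\sqrt{2/\theta}\int_0^{T'}(DQ_{S_t})(g_t(x))\,J_t^2\,dB_t+O(A_T).
\]
By \eqref{eq:DQ}, \eqref{eq:ints}, Lemma \ref{lem:occ} and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:Delta}
\|\Delta(x)\|_{L^q}\le C_q\sqrt N,\qquad |\E\Delta(x)|\le C/Y,\qquad x\in\mathbb D .
\end{equation}
At $x=b$ the same estimates, together with \eqref{eq:flow} and the It\^o isometry, give
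\[
\Big\|\Delta(b)-\sqrt{2/\theta}\int_0^T\omega_1(S_t)\,dB_t\Big\|_{L^2}\le C+C\sqrt N\,\Big\|\frac1d+\frac{bA_T}\ell+\mathbf 1(T'<T)\Big\|_{L^4}\le C .
\]
For large $s_0$ and small $s_1$ we conclude that $\E\Delta(b)^2=\frac2\theta\int\omega_1^2G\,\frac{ds}s+O(\sqrt N)$.

Lemma \ref{lem:occ} and \eqref{eq:ylow} show that $G/y^2=R^{-3/2}+O(R^{-7/4})$. By \eqref{eq:ylow} the error term contributes $O(b^2d^2Y^{-7/2})=O(\sqrt N)$ to the integral. Also $R=(s+b)(s+b')(1+O(1/n))$. Therefore
\begin{equation}\label{eq:var}
\E\Delta(b)^2=\frac2\theta b^2d^2\,\mathcal I+O(\sqrt N),\qquad \mathcal I=\int_0^\infty\frac{s\,ds}{(s+b)^{7/2}(s+b')^{3/2}} .
\end{equation}

\subsubsection*{The map in unfolded coordinates}

Let $\Psi_0=\id+u_0=\tilde\zeta\circ g_T\circ\xi$. By Proposition \ref{prop:exact} and the limits at the start of Section \ref{sec:flow}, the map $\Psi_0$ satisfies (a) with the bound $e^{-1/\eta}$, once $s_0$ is large and $s_1$ is small.

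Work on the event $\{T'=T\}$. By \eqref{eq:tildezeta} and \eqref{eq:flow}, the function $u_0$ is analytic and $o(\rho)$ for $|z|\le50\rho$. So $\|u_0\|=o(\rho)$. The relations $\zeta\zeta'^2=-Q/(4x^2)$ and $\tilde\zeta\tilde\zeta'^2=-\tilde Q/(4x^2)$ give
\[
\Psi_0\Psi_0'^2-z=-\frac{\xi'^2}{4\xi^2}\,\big(\tilde Q(g_T)J_T^2-Q\big)\circ\xi=\cE+\cE_1,\qquad \cE:=-\frac{\xi'^2}{4\xi^2}\,\Delta\circ\xi .
\]
The term $\cE_1$ comes from the differences $Q_{s_0}-Q$ and $Q_{s_1}-\tilde Q$. By the choice of $s_0,s_1$ we can make $|\cE_1|_\rho\le\eta^2/\rho$ on the whole event. Expanding the left side,
\begin{equation}\label{eq:u}
u_0+2zu_0'=\cE+\cE_1-\big(2u_0u_0'+(z+u_0)u_0'^2\big).
\end{equation}
The last bracket has $|\cdot|_\rho$-norm at most $\|u_0\|^2/\rho\le\|u_0\|/2$. Thus $\|u_0\|\le2|\cE+\cE_1|_\rho$.

The function $\cE$ is defined on the whole probability space. The factor $\xi'^2/(4\xi^2)$ is $O(|\gamma|/d)$, and it equals $|\gamma|/d$ at $0$. Cauchy's formula on the circle $|z|=16\rho$, with \eqref{eq:Delta} and \eqref{eq:scales}, gives
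\[
\E|\cE|_\rho^q\le C_q\eta^q,\qquad |\E\cE|_\rho\le C\frac{|\gamma|}{dY}\le C\frac{\eta^2}\rho .
\]
So the event $\{T'=T,\ \|u_0\|\le1/50\}$ fails with probability at most $C_q\eta^q$. Set $u=u_0$ on this event and $u=0$ otherwise. Then (a) and the first part of (b) hold.

By \eqref{eq:u}, the variable $|u+2zu'-\cE|_\rho$ has $L^2$ norm at most $C\eta^2/\rho$. This gives the second part of (b). Evaluating at $z=0$ and using \eqref{eq:var}, it also gives
\[
\E u(0)^2=\tfrac2\theta\gamma^2b^2\,\mathcal I+O(\eta^2N^{-1/2}).
\]
In the Appendix we show that
\begin{equation}\label{eq:tele}
\tilde\sigma^2-\sigma^2=\tfrac2\theta\gamma^2b^2\,\mathcal I\,(1+O(1/Y)),
\end{equation}
and (c) follows. \qed

\subsection{Coupling with the Airy process and a priori bounds}

Composing the maps of Proposition \ref{prop:step} gives a strong approximation. Let $[z]$ denote the point of $[-2\rho,2\rho]$ closest to $z$.

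\begin{proposition}\label{prop:strong}
For every edge and every $q\ge2$ there is a coupling with $\Airyb$ such that
\[
\Big\|\max_{i<n}\big|[x_i]-[\Lambda_i]\big|\Big\|_{L^q}\le C_qN^{-1/3}.
\]
\end{proposition}

\begin{proof}
The left side is at most $4\rho$, so we may assume that $N$ is large in terms of $q$. Take one of the chains $\se_0,\se_1,\dots$, with independent maps $\Psi_j=\id+u_j$ for $j\ge1$. Write $\Psi_j^{-1}=\id+v_j$.

The equation $v_j(z)=-u_j(z+v_j(z))$ shows, by contraction, that $v_j$ is analytic for $|z|\le7\rho$ and equals $-u_j+O(\|u_j\|^2/\rho)$ there. Let $\bar v_j(z)=\chi(z/3\rho)v_j(z)$. Cauchy's estimate and Proposition \ref{prop:step}(b) give, on all of $\R$,
\[
|\bar v_j|+\rho|\bar v_j'|\le C\|u_j\|,\qquad |\E\bar v_j|+\rho|\E\bar v_j'|\le C\eta_j^2 .
\]
Define $Z_0=\id$ and $Z_j=Z_{j-1}+\bar v_j(Z_{j-1})$. Split each increment into its conditional mean and a martingale difference. Burkholder's inequality and Lemma \ref{lem:chains} give $\|\sup_j|Z_j(0)|\|_{L^q}\le C_qN^{-1/3}$.

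The same argument applies to $Z_j'-Z_{j-1}'=Z_{j-1}'\bar v_j'(Z_{j-1})$. It shows that the finite number $\alpha=\|\max_{j\le J}|Z_j'(z)-1|\|_{L^q}$ satisfies $\alpha\le C_q(1+\alpha)N^{-1/3}/\rho$. Hence $\alpha\le C_qN^{-1/3}/\rho$, uniformly in $z$ and $J$. Integrating in $z$ we obtain
\[
\|\mathcal D\|_{L^q}\le C_qN^{-1/3},\qquad \mathcal D:=\sup_j\sup_{|z|\le2\rho}|Z_j(z)-z| .
\]

Let $\Phi_j=\Psi_j^{-1}\circ\dots\circ\Psi_1^{-1}$. If $\mathcal D\le\rho$, then $\Phi_j=Z_j$ on $[-2\rho,2\rho]$, and monotonicity gives $|[\Phi_j(z)]-[z]|\le\mathcal D$ for all real $z$. If $\mathcal D>\rho$, this difference is at most $4\rho\le4\mathcal D$. Moreover, Proposition \ref{prop:step}(a) shows that $\Phi_j(\bx_{n-1}(\se_0))$ is within $C_qN^{-q}$ of $\bx_{n-1}(\se_j)$ in total variation.

Consider the $L^q$ Wasserstein distance for the maximum norm on the cube $[-2\rho,2\rho]^{n-1}$. We have shown that $[\bx_{n-1}(\se_0)]$ and $[\bx_{n-1}(\se_j)]$ are at distance at most $C_qN^{-1/3}$. This distance is continuous under weak convergence. Lemma \ref{lem:chains} and the triangle inequality finish the proof.
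\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
If $N=n$ then $W\le N$. Otherwise we are at a lower edge with $a<n$, and $W\le CbH$ with $H=\sum_i1/\lambda_i$. Integration by parts in the direction $(1,\dots,1)$ gives, for $0\le j\le15$,
\[
\E\big[\big((\theta(a+1)-1)H-\theta n\big)H^j\big]=j\,\E\Big[H^{j-1}\sum_i\lambda_i^{-2}\Big]\le j\,\E H^{j+1}.
\]
All terms are finite and there are no boundary terms, since $a\ge N_0$. By induction $\|H\|_{L^{16}}\le Cn/a$, and $bn/a\asymp N$.

By Lemma \ref{lem:airy} and Proposition \ref{prop:strong}, for each $q$ there is a variable $\mathcal C\ge0$ with $\|\mathcal C\|_{L^q}\le C_q$ and
\[
\min(i^{2/3},2\rho)-\mathcal C\le[x_i]\le Ci^{2/3}+\mathcal C,\qquad i<n .
\]
Markov's inequality gives \eqref{eq:tail}. On $\{\mathcal C<\rho\}$ we have $\cN(L)\le1+(L+\mathcal C)^{3/2}$. On the complement we use $\cN(L)\le2W$. This contributes at most $CN\,\pr(\mathcal C\ge\rho)^{1/16}$ to the $L^8$ norm, which is $O(1)$ if $q\ge24$.
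\end{proof}

\subsection{Proof of Lemma \ref{lem:deform}}\label{sec:deform}

Let $L_j=2^jk^{2/3}$. Decompose $F=\sum_{j\ge0}F_j$, where $F_0=F\chi_{L_0}$ and $F_j=F(\chi_{L_j}-\chi_{L_{j-1}})$. Only terms with $L_j\le\rho/8$ can be nonzero. If $F$ vanishes on $[-L,L]^k$, then only those with $2L_j>L$ remain. So it suffices to prove the bound for $F_j$ with an extra factor $4^{-j}$.

Fix $j$ and write $L=L_j$. Since $F_j$ is supported in $[-2L,2L]^k$, we may replace $u$ by $\psi(z)=\chi(z/2L)u(z)$. This function is supported in $[-4L,4L]\subset[-\rho/2,\rho/2]$, and
\[
|\psi'|\le\tfrac18,\qquad A:=\sup|\psi|+L\sup|\psi'|\le C4^j\|u\|_{(k)} .
\]
Let $\pr_t$ be the law of $(\id+t\psi)^{-1}\bx_n$, with expectation $\E_t$. Let $e^{V(t)}$ be its density with respect to $\pr_0$. We claim that for $1\le m\le8$, at every configuration $(x_i)$,
\begin{equation}\label{eq:V}
|V^{(m)}(t)|\le CA^m\,\cN(4L)\Big(\sum_{|x_i|\le\rho}(L+|x_i|)^{-m}+(N+W)\rho^{-m}\Big).
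\end{equation}

By the change of variables formula, $V(t)$ is $\sum_i\log(1+t\psi'(x_i))$ plus the change in the logarithm of the density of $\bx_n$ when each $x_i$ moves to $x_i+t\psi(x_i)$. Only the $\cN(4L)$ points in $[-4L,4L]$ move. Let $x_i$ be one of them. There are three kinds of terms involving $x_i$.

\begin{enumerate}[(i)]
\item If $|x_l|\le\rho$, the interaction with $x_l$ is, up to a constant,
\[
\beta\log|x_i-x_l|+\beta\log\frac{\Theta(x_i)-\Theta(x_l)}{x_i-x_l}.
\]
The first part changes by $\beta\log\big(1+t\frac{\psi(x_i)-\psi(x_l)}{x_i-x_l}\big)$. The difference quotient is at most $\min(1/8,CA/(L+|x_l|))$ in absolute value, and $\psi'(x_i)$ obeys the same bound with $l=i$. The second part is analytic and bounded for $|x_i|,|x_l|\le50\rho$ by \eqref{eq:Theta}. Its $m$th derivative in $t$ is therefore $O((A/\rho)^m)$, and there are at most $2W$ such indices $l$.

\item If $|x_l|>\rho$, put $\lambda=\xi(x_l)$. By \eqref{eq:Theta}, the $z$-derivative of $\log(\lambda-\xi(z))$ is analytic for $|z|\le3\rho/4$ and bounded there by $C\rho^{-1}\ell/(\ell+|\lambda-b|)$. By Cauchy's estimate these terms contribute $O(W(A/\rho)^m)$ in total.

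\item The one-body term has derivative $(\theta(a+1)-1-\theta\xi)\xi'/\xi+\xi''/\xi'$. Since $|a-b|=2\sqrt{\hat nb}$, the orders listed in Section \ref{sec:edges} give $\frac\ell b(|a-b|+\ell+1)\le CN$. So this derivative is $O(N/\rho)$ for complex $|z|\le\rho$, and the term contributes $O(N(A/\rho)^m)$.
\end{enumerate}

This proves \eqref{eq:V}. For fixed $n$ the bound is uniform in the configuration, so we may differentiate under the expectation.

The map $\id+t\psi$ preserves $\cN(L')$ for all $L'\ge4L$, and changes $W$ by at most a factor $2$. Hence the bounds of Lemma \ref{lem:apriori} on these quantities hold under $\pr_t$ too. Splitting the sum in \eqref{eq:V} dyadically and using $N\asymp\rho^{3/2}$, we get
\[
\|V^{(m)}(t)\|_{L^4(\pr_t)}\le CA^mL^{3-m}\le C(A\sqrt L)^m,\qquad 2\le m\le8 .
\]
Thus $U=\max_{2\le m\le8}|V^{(m)}|^{1/m}$ has $L^8(\pr_t)$ norm at most $CA\sqrt L$.

The first derivative is controlled by the normalization of $\pr_t$. Write $\partial_t^me^V=\mathcal B_me^V$, so that
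\[
|\mathcal B_m-(V')^m|\le C\sum_{i\le m-2}|V'|^iU^{m-i}.
\]
Since $\E_0e^{V(t)}=1$ for all $t$, we have $\E_t\mathcal B_8=0$. Young's inequality then gives $\|V'\|_{L^8(\pr_t)}\le CA\sqrt L$. It follows that for $m\le4$,
\[
|\partial_t^m\E_tF_j|=|\E_t[F_j\mathcal B_m]|\le C\big(2^{5j/2}k^{1/3}\|u\|_{(k)}\big)^m\,\pr_t(F_j\ne0)^{1/2}.
\]
For $j\ge1$ the function $F_j$ vanishes on $[-L/2,L/2]^k$. So $\pr_t(F_j\ne0)\le\pr(\max_{i\le k}|x_i|\ge L/4)\le C2^{-24j}$ by \eqref{eq:tail}. This supplies the factor $4^{-j}$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The lower bounds use a statistic of $\bL_k$ that detects displacements of size $k^{-1/3}$. Fix a smooth nonincreasing $f$ with $f=1$ on $(-\infty,0]$, $f=0$ on $[1,\infty)$, and $f'\le-1$ on $[1/4,3/4]$. In this section
\[
L=k^{2/3},\qquad \Xi(\bz)=\sum_{i\le k}f(z_i/L).
\]

\begin{lemma}\label{lem:stat}
There are constants $K\ge1$, $k_0$ and numbers $c_k$ such that, for $k\ge k_0$, the following event $\Omega_k$ has probability at least $0.9$: we have $|\Xi(\bL_k)-c_k|\le K$, and at least $k/20$ coordinates of $\bL_k$ lie in $[L/3,2L/3]$.
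\end{lemma}

\begin{proof}
By Lemma \ref{lem:airy} we have $\Lambda_i\sim(3\pi i/2)^{2/3}$ a.s. So with probability tending to $1$ the second condition holds and $\Lambda_k>L$. It remains to show that $\sum_{i\ge1}f(\Lambda_i/L)$ is tight after centering.

Choose $n$ so that the edge $(n,n,-)$ has $2L\le\rho\le3L$. Then $n>k$, and $f([z]/L)=f(z/L)$. In the coupling of Proposition \ref{prop:strong}, the sums $\sum_{i<n}f(\Lambda_i/L)$ and $\sum_{i\le n}f(x_i/L)$ differ by at most $1+Cn\cdot n^{-1/3}/L\le C$ in $L^2$.

On the convex set of ordered vectors, the Hessian of the negative logarithm of \eqref{eq:pdf} dominates the diagonal matrix with entries $(\theta(n+1)-1)\lambda_i^{-2}$. The Brascamp--Lieb inequality \cite{BL} gives
\[
\operatorname{Var}\sum_if(\zeta(\lambda_i)/L)\le\frac Cn\,\E\sum_i\Big(\frac{\lambda_i\zeta'(\lambda_i)}L\,f'(\zeta(\lambda_i)/L)\Big)^2\le C(b\gamma/L)^2\le C .\qedhere
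\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:main1}]
Let $M_k$ be the supremum of $|\E\,\partial^2F(\bL_k)|$ over $F\in C_c^\infty(\R^k)$ with $|F|\le1$. Theorem \ref{thm:corr} gives
\begin{equation}\label{eq:exactTV}
\dtv(\bx_k,\bL_k)=\tfrac14\sigma^2M_k+O(k/N).
\end{equation}
We claim that $M_k\asymp k^{2/3}$. The upper bound is \eqref{eq:transl}. For the lower bound, Taylor's formula gives
\[
|\E F(\bL_k+\delta)-2\E F(\bL_k)+\E F(\bL_k-\delta)|\le M_k\delta^2
\]
for $F$ as above. This bounds the total variation of a signed measure, so it extends to all measurable $F$ with $|F|\le1$. Letting $\delta\to\infty$ with $F$ compactly supported shows that $M_k>0$ for each $k$.

For large $k$ take $F=\mathbf 1(|\Xi-c_k|\le K)$ and $\delta=60Kk^{-1/3}\le L/12$. On $\Omega_k$ a translation by $\pm\delta$ changes $\Xi$ by at least $k\delta/(20L)=3K$. So $\E F(\bL_k)\ge0.9$ and $\E F(\bL_k\pm\delta)\le0.1$. Hence $M_k\delta^2\ge1.6$, which proves the claim.

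Now \eqref{eq:exactTV} gives \eqref{eq:main1} for $k\le c_1N$, with a small constant $c_1$. For larger $k$ we use that the distance is at most $1$ and nondecreasing in $k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main2}]
By the same monotonicity we may assume $k\le N^{2/5}$. Note that $\bar\bx_k=\Theta(\bx_k)$.

We start with the upper bound. By \eqref{eq:Theta}, the function $u=\Theta-\id$ is admissible after a modification outside $[-\rho,\rho]$, and $\|u\|_{(k)}\le Ck^{4/3}/\rho$. For smooth $F$ with $|F|\le1$ let $F_1=F\chi_{\rho/64}$. Lemma \ref{lem:deform} with $m=1$, applied to $F_1\circ\Theta$, gives
\[
|\E F_1(\bar\bx_k)-\E F_1(\bx_k)|\le Ck^{5/3}N^{-2/3}.
\]
The function $F-F_1$ contributes $O(k/N)$ by \eqref{eq:tail}. Together with \eqref{eq:main1} this proves the upper bound.

For the lower bound suppose first that $k\ge k_0$. The map $\Theta$ is increasing and fixes $0$. Since $L=o(\rho)$, we have $\kappa z^2/2\le\Theta(z)-z\le L/12$ on $[0,L]$. Therefore $\Xi(\bL_k)-\Xi(\Theta(\bL_k))$ is always nonnegative, and on $\Omega_k$ it is at least $ck\kappa L\ge ck^{5/3}N^{-2/3}$. Testing against $\arctan(\Xi-c_k)$ gives $\dtv(\Theta(\bL_k),\bL_k)\ge ck^{5/3}N^{-2/3}$. Also $\dtv(\bar\bx_k,\Theta(\bL_k))\le C(k/N)^{2/3}$ by \eqref{eq:main1}. The triangle inequality proves the lower bound for all $k$ above some constant.

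For the remaining $k$ it is enough to treat $k=1$. Apply Theorem \ref{thm:corr} to $F\circ\Theta$, with a fixed $F\in C_c^\infty(\R)$. By \eqref{eq:Theta},
\[
\E F(\bar\bx_1)-\E F(\Lambda_1)=\kappa\,\E[\Lambda_1^2F'(\Lambda_1)]-\tfrac12\sigma^2\,\E F''(\Lambda_1)+O_F(1/N).
\]
Take $F(z)=z\chi(z/M)$. As $M\to\infty$, the two expectations on the right tend to $\E\Lambda_1^2>0$ and to $0$. Since $\kappa\asymp\sigma^2\asymp N^{-2/3}$, a large fixed $M$ gives $\dtv(\bar\bx_1,\Lambda_1)\ge cN^{-2/3}$.
\end{proof}

\section{Proof of Theorem \ref{thm:op}}\label{sec:op}

Let $\psi_d$ and $\psi_*$ solve $\psi''=(x+\frac2{\sqrt\beta}B')\psi$, with $(\psi(0),\psi'(0))$ equal to $(0,1)$ and $(1,0)$, respectively. By \cite{DLV} (restated in \cite[Section 2.2]{LVX}), the following hold almost surely: $\psi_d\notin L^2(\R_+)$, no $\Lambda_i$ is zero, $\|\KA\|_2<\infty$, and
\[
\KA(x,y)=\psi_d(x)\big(\psi_*(y)+\mathsf c\,\psi_d(y)\big),\qquad x\le y,
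\]
with a random constant $\mathsf c$. We also use the local diffusion limit from \cite{LVX}.

\begin{fact}[{\cite[Sections 2.1 and 3.3]{LVX}}]\label{fact:local}
Let $a_n\to\infty$ and $a_n/n\to0$. There are random constants $\mathsf c_n$ and random step functions $\psi_{d,n},\psi_{*,n}$ such that
\[
\sK_n(x,y)=\psi_{d,n}(x)\big(\psi_{*,n}(y)+\mathsf c_n\psi_{d,n}(y)\big),\qquad 0<x\le y\le a_n^{2/3},
\]
and $(\psi_{d,n},\psi_{*,n})\Rightarrow(\psi_d,\psi_*)$ with respect to locally uniform convergence.
\end{fact}

Here $\psi_{d,n}$ and $\psi_{*,n}$ are the rescaled solutions of the three-term recursion of $\mathbf M_n$ that are denoted by $u$ and $w$ in \cite{LVX}, the second one normalized by the Wronskian. Section 3 of \cite{LVX} has the standing assumption $a_n\gg(\log\log n)^3$, but first uses it in Section 3.4. The proofs in Section 3.3 need only $a_n\to\infty$ and $a_n/n\to0$.

The new input is the convergence of the norms.

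\begin{lemma}\label{lem:norm}
If $a_n\to\infty$ and $a_n/n\to0$, then $\|\sK_n\|_2\Rightarrow\|\KA\|_2$.
\end{lemma}

\begin{proof}
Consider the edge $(n,2a_n,-)$, and let $\hat x_i$ be the points scaled as in Theorem \ref{thm:B}. Then $\hat x_i=(1+o(1))\Theta(x_i)+o(1)$, with deterministic errors that do not depend on $i$. We have $\|\sK_n\|_2^2=\sum_i\hat x_i^{-2}$ and $\|\KA\|_2^2=\sum_i\Lambda_i^{-2}$. By Theorem \ref{thm:main}, the sums over $i\le k$ converge in law for each fixed $k$.

If $1\le x_i\le\rho$, then $\hat x_i\ge x_i/2$. If $x_i>\rho$, then $\lambda_i-b\ge c\ell$, and so $\hat x_i^{-2}\le C\rho^{-2}\ell/(\ell+|\lambda_i-b|)$. Lemma \ref{lem:apriori} and a dyadic decomposition give, for $M\ge1$,
\[
\E\sum_{i:\,x_i\ge M}\hat x_i^{-2}\le CM^{-1/2}+C\rho^{-2}N\le CM^{-1/2}+CN^{-1/3}.
\]
Moreover $\lim_{k\to\infty}\limsup_{n\to\infty}\pr(x_k<M)=0$. Hence the sum over $i>k$ tends to $0$ in probability as $n\to\infty$ and then $k\to\infty$.
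\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
By Skorokhod's theorem, choose a coupling in which the convergence in Fact \ref{fact:local} is almost sure. For fixed $T$ we then have, uniformly on $[0,T]^2$,
\[
\sK_n(x,y)=\KA(x,y)+(\mathsf c_n-\mathsf c)\psi_{d,n}(x)\psi_{d,n}(y)+o(1).
\]
It follows that
\[
|\mathsf c_n-\mathsf c|\int_0^T\psi_{d,n}^2\le\|\sK_n\|_2+\|\KA\|_2+o(1).
\]
The norms on the right are tight by Lemma \ref{lem:norm}, while $\int_0^T\psi_d^2\to\infty$ a.s.\ as $T\to\infty$. Thus $\mathsf c_n\to\mathsf c$ in probability. Consequently $\sK_n\to\KA$ in $L^2([0,T]^2)$, in probability, for every $T$.

In particular $(\|\KA\|_2-\|\sK_n\|_2)_+\to0$ in probability. Lemma \ref{lem:norm} gives $\E\arctan\|\sK_n\|_2\to\E\arctan\|\KA\|_2$. These two facts force $\|\sK_n\|_2\to\|\KA\|_2$ in probability. So the norm of $\sK_n$ outside $[0,T]^2$ converges in probability to the norm of $\KA$ outside $[0,T]^2$. The latter tends to $0$ as $T\to\infty$, and the theorem follows.
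\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:ode}}

Let $f_s=h(s)\mu_s$ and $H_j=\sum_i(\lambda_i+s)^{-j}$. Then $\partial_sf_s=-\theta H_1f_s$ and $\partial_s^2f_s=\theta(\theta H_1^2+H_2)f_s$. With $v_i=\lambda_i/(\lambda_i+s)$ we have $\beta\sum_{i<j}\frac{v_i-v_j}{\lambda_i-\lambda_j}=\theta s(H_1^2-H_2)$, and therefore
\[
\sum_i\partial_{\lambda_i}(v_if_s)=\big(s(\theta H_1^2+H_2)+(\theta a-1+\theta s)H_1-\theta n\big)f_s .
\]
Multiplying by $s$ turns this into
\[
\sum_i\partial_{\lambda_i}(sv_if_s)=\big(\tfrac1\theta D^2-(a+s)D-\theta ns\big)f_s .
\]
The left side integrates to zero, because $f_s$ vanishes when two points meet and $v_1f_s$ vanishes at $\lambda_1=0$. Thus
\begin{equation}\label{eq:kummer}
\tfrac1\theta D^2h-(a+s)Dh-\theta nsh=0 .
\end{equation}
Substituting $f_s=h\mu_s$ now gives \eqref{eq:bpz}.

Let $\varphi=-\theta^{-1}D\log h$, so that $y=a+s+2\varphi$. The function $\varphi$ is the mean of $sH_1$ under $\mu_s$, hence $0<\varphi<n$. Equation \eqref{eq:kummer} reads $\theta^{-1}D\varphi=\varphi^2+(a+s)\varphi-ns$, which is the first identity in \eqref{eq:ric}.

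Equation \eqref{eq:kummer} is Kummer's equation in the variable $\theta s$. Since $h$ is bounded at infinity, it is a multiple of Tricomi's solution:
\[
h(s)=\mathrm{const}\cdot\int_0^\infty e^{-\theta st}\,t^{\theta n}(1+t)^{-\theta(n+a)}\,\frac{dt}t .
\]
The integrand is log-concave in $(\log s,\log t)$, so Pr\'ekopa's theorem gives $D\varphi\ge0$. As a Laplace transform $h$ is log-convex in $s$, which gives $D\varphi\le\varphi$. Hence $0\le Dy\le y$. Since $a\ge0$, the function $h$ grows at most logarithmically as $s\to0$. The monotone function $\varphi$ must therefore tend to $0$, and $y(0+)=a$.

Finally let $\tau=(s^2+\nu s)/y$, which satisfies $0\le D\log\tau\le2$. Differentiating the first identity of \eqref{eq:ric} gives
\begin{equation}\label{eq:Ly}
\cL y=-(s^2+\nu s),\qquad\text{that is,}\qquad D^2y=\theta y\,(Dy-\tau).
\end{equation}
We solve this from infinity in the variable $z=\log s$, using $0\le Dy\le y\sim s$:
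\[
Dy(z)=\int_z^\infty\tau(v)\,\theta y(v)\exp\Big(-\theta\int_z^vy\Big)dv .
\]
This is an average of $\tau(v)$. Since $y$ increases, $v-z$ is stochastically dominated by an exponential variable of rate $\theta y(z)$. Hence $Dy\ge\tau$, and $Dy\le\tau\,\theta y/(\theta y-2)$ if $\theta y>2$. So $0\le Dy-\tau\le\min(1,2/(\theta y))\,Dy$. \qed

\subsection{Proof of \eqref{eq:drift}}

Write $w=p\bar p$ and $\mathcal A=\cL-p\,x\partial_x+2w$. We use
\[
xp=s\bar p,\qquad Dp=-x\partial_xp=w,\qquad Dw=-x\partial_xw=w(1-2p),\qquad D^2w=w(1-6w).
\]
Together with \eqref{eq:Ly} and $y^2-\frac2\theta Dy=R$, these give
\begin{align*}
\mathcal A\,R(-x)&=-2(s^2+\nu s)\bar p+2R(s)w,\\
\mathcal A\,[(1-2y)\bar p]&=2(s^2+\nu s)\bar p-2R(s)w+w\big(c_0y(1-2p)+2-\tfrac1\theta+c_0p\big),\\
\mathcal A\,w&=w\big(\tfrac1\theta(1-6w)-y(1-2p)+4w-p\big).
\end{align*}
Add the first two lines and $c_0$ times the third. Since $2-1/\theta+c_0/\theta=2(1-1/\theta)^2$, the result is \eqref{eq:drift}. \qed

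\subsection{Proof of \eqref{eq:tele}}

Differentiating the elementary integral
\[
\int_0^\infty\frac{s\,ds}{(s+b)^{3/2}(s+b')^{3/2}}=\frac2{(\sqrt b+\sqrt{b'})^2}
\]
twice in $b$ gives
\[
\mathcal I=\frac4{15}\cdot\frac{4\sqrt b+\sqrt{b'}}{b^{3/2}(\sqrt b+\sqrt{b'})^4}.
\]
Let $r=\pm\sqrt{\hat n/\hat m}$, with the sign of the edge. Then $\sqrt b=\sqrt{\hat m}(1+r)$, $\sqrt{b'}=\sqrt{\hat m}(1-r)$ and $\gamma^2=\hat n^{1/3}\hat m^{-1}(1+r)^{-8/3}$. Hence
\[
\frac2\theta\gamma^2b^2\,\mathcal I=\frac{\hat n^{1/3}(5+3r)}{15\beta\,\hat m^2(1+r)^{5/3}},\qquad\quad \sigma^2=\frac{3+2r+3r^2}{10\beta\,\hat n^{2/3}(1+r)^{2/3}} .
\]
Since $\partial_{\hat m}r=-r/(2\hat m)$, the first expression equals $-\partial_{\hat m}\sigma^2$. Its logarithmic derivative in $\hat m$ is $O(1/(\hat m(1+r)))=O(1/Y)$ throughout $[\hat m-1,\hat m]$. Integrating over this interval gives \eqref{eq:tele}. \qed

\end{document}
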